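\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uin}{u_{\mathrm{in}}}
\allowdisplaybreaks

\begin{document}
\title{Leray's existence and structure theorems for the 3-D anisotropic
Navier-Stokes equations with shear transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the periodic 3-D Navier-Stokes equations without
vertical viscosity, advected by a white-in-time random shear. This noise
supplies no energy and conserves every vertical Sobolev norm. We first
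show that, however weak it is, it combines with the horizontal viscosity
to produce a fraction of a vertical derivative. Then we construct global
Leray solutions for all finite energy data and all forces in
$L^1_tL^2_x$. If the shear has roughness exponent $\alpha<\frac34$ and
there is no force, we also obtain Leray's structure theorem: almost
surely, the solution is smooth in the vertical variable on an open set of
times of full measure, which contains a half-line.
\end{abstract}

\section{Introduction}
\subsection{Introduction to the anisotropic Navier-Stokes equations with
transport noise}

We consider, on $\T^3=(\mathbb{R}/2\pi\Z)^3$, the system
\begin{equation}\label{SANS}
\left\{\begin{array}{l}
du+(u\cdot\nabla u-\nu_h\Delta_hu-\nu_3\partial_3^2u)\,dt
+\sum_{\lambda}b_\lambda\,\partial_3u\circ dW^\lambda=f\,dt-\nabla dP,\\
\mathrm{div}\,u=0,\\
u|_{t=0}=\uin,
\end{array}\right.
\end{equation}
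where $x=(x_h,x_3)$, $u=(u^h,u^3)$, $\Delta_h=\partial_1^2+\partial_2^2$,
$\nu_h>0$ and $\nu_3\geq0$. The case of interest is $\nu_3=0$. The
$W^\lambda$, $\lambda\in\Z^2\setminus\{0\}$, are independent Brownian
motions, the integral is of Stratonovich type, and
$$
b_\lambda(x_h)=\theta_\lambda\big(\cos(\lambda\cdot x_h)+\sin(\lambda\cdot x_h)\big),
\qquad \theta_{-\lambda}=\theta_\lambda\geq0,\qquad
\|\theta\|^2:=\sum_\lambda\theta_\lambda^2<\infty .
$$
So the fluid is carried by the random vertical velocity
$\sum b_\lambda(x_h)\dot W^\lambda$. This is the white-in-time shear model
of M. Avellaneda and A. Majda \cite{AM}, an anisotropic relative of
Kraichnan's model \cite{Kr}.

For $\theta=0$, one recovers the anisotropic Navier-Stokes system
(\textit{ANS}) of geophysical fluid dynamics \cite{Ped}. When $\nu_3=0$,
its theory rests on vertical regularity of the data. J.Y. Chemin, B.
Desjardins, I. Gallagher and E. Grenier \cite{CDGG} and D. Iftimie
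\cite{If} proved local wellposedness in $H^{0,s}$, $s>\frac12$, and global
wellposedness for small data. M. Paicu \cite{Pa} treated the periodic
case. For data of finite energy, on the other hand, there is no analogue
of the theorems of J. Leray \cite{Le}. The energy does not control
$\partial_3u^h$, so that one cannot pass to the limit in $u^h\otimes u^h$.
J. Demmel and E. Wiedemann \cite{DW} recently pointed out that existence
for arbitrary $L^2$ data is unknown even in dimension two.

The stochastic theory has met the same obstacle. H. Bessaih and A. Millet
\cite{BM} obtained global solutions in dimension three by adding a
nonlinear damping and taking data in $H^{0,1}$. S. Liang, P. Zhang and R.
Zhu \cite{LZZ} treated dimension two, also with $H^{0,1}$ data. The weak
solutions with transport noise used by D. Goodair \cite{Go} require
$\nu_3>0$. For isotropic viscosity, much more is known: see A. Agresti
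\cite{Ag1} for the singular times of Leray solutions with transport noise,
and \cite{FL,Ag2} for the prevention of blow-up by strong noise.

Our goal is to establish Leray's theory for (\ref{SANS}) with $\nu_3=0$
and a noise of arbitrarily small amplitude.

\subsection{Statement of the results.}
We give $\T^3$ its normalized measure, and write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2$.
Let $H$ be the space of divergence free $L^2$ fields with zero mean, and
$\PP$ the projection onto $H$. Frequencies are written
$\zeta=(\xi,n)\in\Z^2\times\Z$, and $\PP_\zeta$ is the projection onto
$\zeta^\perp$. We set $\Lambda=|\partial_3|$ and
$\|a\|_{H^{0,s}}^2=\|a\|^2+\|\Lambda^sa\|^2$.

\begin{defn}\label{D1}
Let $\alpha\in(0,1]$. The noise is of order $\alpha$ if there are
$\kappa>0$ and $\mu_0\geq1$ such that
$$
\sum_{|\lambda|\leq\mu}|\lambda|^2\theta_\lambda^2\geq\kappa\mu^{2-2\alpha}
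\quad\textrm{for all }\mu\geq\mu_0 .
$$
\end{defn}

Every nonzero noise is of order $1$, for instance the one with two modes
$\lambda=\pm(1,0)$. For $0<\alpha<1$ and any $\varepsilon>0$, the choice
$\theta_\lambda=\varepsilon|\lambda|^{-1-\alpha}$ is of order $\alpha$. The
value associated with Kolmogorov's scaling in Kraichnan's model is
$\alpha=\frac23$.

Since $\theta$ is even, we have
\begin{equation}\label{cov}
\sum_\lambda b_\lambda(x_h)b_\lambda(y_h)
=\sum_\lambda\theta_\lambda^2e^{i\lambda\cdot(x_h-y_h)}.
\end{equation}
Hence the It\^o corrector
$\mathcal{A}=\frac12\sum_\lambda(\PP b_\lambda\partial_3)^2$ is the Fourier
multiplier on $H$ with symbol
$-\frac{n^2}{2}\sum_\lambda\theta_\lambda^2\,\PP_\zeta\PP_{\zeta+(\lambda,0)}$.

\begin{defn}\label{D2}
A Leray solution of (\ref{SANS}) consists of a filtered probability space,
independent Brownian motions $W^\lambda$ on it, and an adapted process $u$
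with the following properties, almost surely. The path $u$ is weakly
continuous from $[0,\infty)$ to $H$. For every trigonometric polynomial
$\phi\in H$ and every $t\geq0$,
\begin{align}
\langle u(t),\phi\rangle=\langle\uin,\phi\rangle
&+\int_0^t\big(\langle u\otimes u,\nabla\phi\rangle
+\langle u,(\nu_h\Delta_h+\nu_3\partial_3^2+\mathcal{A})\phi\rangle
+\langle f,\phi\rangle\big)dt'\nonumber\\
&+\sum_\lambda\int_0^t\langle u,b_\lambda\partial_3\phi\rangle\,dW^\lambda .
\label{weak}
\end{align}
For $t_0=0$ and for almost every $t_0>0$, and for all $t\geq t_0$,
\begin{equation}\label{EI}
\|u(t)\|^2+2\int_{t_0}^t\big(\nu_h\|\nabla_hu\|^2+\nu_3\|\partial_3u\|^2\big)dt'
\leq\|u(t_0)\|^2+2\int_{t_0}^t\langle f,u\rangle\,dt'.
\end{equation}
\end{defn}

Our main results are the two theorems below. We put
$$
s_\alpha=\min\Big\{\frac1{1+\alpha},\ \frac2{1+4\alpha}\Big\}.
$$

\begin{thm}\label{T1}
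Let the noise be of order $\alpha\in(0,1]$, and let $\nu_3\geq0$. For every
$\uin\in H$ and $f\in L^1_{loc}([0,\infty);H)$, the system (\ref{SANS}) has
a global Leray solution such that, for all $0\leq s<s_\alpha$ and $T>0$,
\begin{equation}\label{gain}
\E\int_0^T\|u(t)\|_{H^{0,s}}\,dt\leq C(1+T).
\end{equation}
Here $C$ depends only on $s,\alpha,\theta,\nu_h$ and
$M_T:=\|\uin\|+\|f\|_{L^1(0,T;L^2)}$. In particular, it is independent of
$\nu_3$.
\end{thm}

The exponent $s_\alpha$ exceeds the critical value $\frac12$ exactly when
$\alpha<\frac34$. In that range we can go further.

\begin{thm}\label{T2}
Assume in addition that $\alpha<\frac34$ and $f=0$. Then the solution
constructed in Theorem \ref{T1} has the following property. Almost surely,
there is an open set $\mathcal{R}\subset(0,\infty)$, which contains a
half-line and whose complement has Lebesgue measure zero, such that
$$
u\in L^\infty_{loc}(\mathcal{R};H^{0,\sigma})\quad\textrm{and}\quad
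\nabla_hu\in L^2_{loc}(\mathcal{R};H^{0,\sigma})\quad\textrm{for all }\sigma\geq0 .
$$
\end{thm}

\begin{rem}
When $\nu_3=0$, the noise and the viscosity are both needed for this
smoothing. Without noise, every field $(U(x_3),0,0)\in H$ is a steady
solution of the unforced system, so (\ref{gain}) fails for $s>0$. The
noise alone is skew-symmetric and commutes with $\partial_3$, so it
conserves every $H^{0,s}$ norm.
\end{rem}

\begin{rem}
The deterministic problem $\theta=0$ is not solved here, since the
constant in (\ref{gain}) degenerates as $\theta\to0$. We make no claim of
uniqueness, and we do not know whether Theorem \ref{T2} holds for
$\alpha\geq\frac34$.
\end{rem}

\subsection{Structure of the proofs of Theorems \ref{T1} and \ref{T2}.}
Section \ref{S2} collects some anisotropic inequalities and introduces the
Galerkin system.

Theorem \ref{T1} is proved in Section \ref{S3}. At vertical frequency $k$,
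we separate the horizontal frequencies at a level $\mu=k^\beta$. Above
$\mu$, the viscosity controls the solution. Below $\mu$, the noise expels
energy at a rate at least of order $k^2\mu^{-2\alpha}$, and we show that the
nonlinear term cannot replace it as fast. The second point uses a
commutator structure and the identity $\partial_3u^3=-\mathrm{div}_hu^h$.

In Section \ref{S4}, we deduce Theorem \ref{T2} from three propositions,
which are proved in Sections \ref{S5} and \ref{S6}.

Several ideas come from earlier work. That a shear and a partial diffusion
together regularize a passive scalar is due, in quantitative form, to J.
Bedrossian and M. Coti Zelati \cite{BCZ}; for enhanced dissipation by
random shears, see \cite{CHV}. Balances for the energy spectrum are the
main tool in the study of regularization by rough Kraichnan noise
\cite{CM,GGM,LT}, where the gain does not involve viscosity. Proposition
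\ref{P41} is a variant of the estimates in \cite{CDGG,Pa}, and the scheme
of Section \ref{S4} is that of Leray \cite{Le}.

\section{Anisotropic inequalities and the approximate system}\label{S2}

We expand functions in the vertical variable,
$a=\sum_{n\in\Z}a_n(x_h)e^{inx_3}$, and set
$$
\|a\|_{\ell^jL^r}=\big\|\,\|a_n\|_{L^r(\T^2)}\big\|_{\ell^j_n},\qquad j=1,2 .
$$
Thus $\|a\|_{\ell^2L^2}=\|a\|$. The sign $\sum_{n=l+m}$ stands for a sum over
all such triples of integers.

\begin{lem}\label{L1}
If $\frac1{r_1}+\frac1{r_2}+\frac1{r_3}=1$, then
\begin{equation}\label{tri}
\sum_{n=l+m}\int_{\T^2}|a_l||b_m||c_n|\,dx_h
\leq\|a\|_{\ell^1L^{r_1}}\|b\|_{\ell^2L^{r_2}}\|c\|_{\ell^2L^{r_3}},
\end{equation}
and the $\ell^1$ norm may be put on any one of the three factors. For
$2\leq r<\infty$, $\mu\geq1$ and $j=1,2$,
\begin{equation}\label{sob}
\|a\|_{\ell^jL^r}\leq C\mu^{1-\frac2r}
\big(\|a\|_{\ell^jL^2}+\mu^{-1}\|\nabla_ha\|_{\ell^jL^2}\big),\qquad
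\|a\|^2_{\ell^2L^4}\leq C\|a\|\big(\|a\|+\|\nabla_ha\|\big).
\end{equation}
If $a,g,c$ are functions on $\T^2$ and $g$ has zero mean, then
\begin{equation}\label{mean}
\Big|\int_{\T^2}agc\,dx_h\Big|\leq C\|g\|_{L^2}
\big(\|a\|_{L^2}\|\nabla_hc\|_{L^2}+\|\nabla_ha\|_{L^2}\|c\|_{L^2}\big).
\end{equation}
\end{lem}
\noindent\textbf{Proof.}
H\"older's inequality in $x_h$ and Young's convolution inequality give
(\ref{tri}). For (\ref{sob}), apply the Gagliardo-Nirenberg inequality on
$\T^2$ to each $a_n$. For (\ref{mean}), split $a$ and $c$ into their means
and their oscillating parts. The product of the two means contributes
nothing. The mixed terms are bounded by Poincar\'e's inequality, and the
last term by Ladyzhenskaya's inequality. \hfill$\square$\medskip

For a divergence free field $u$, we shall often use
\begin{equation}\label{div}
il\,u^3_l=-\mathrm{div}_hu^h_l,\qquad\textrm{hence}\quad
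|l|\,|u^3_l|\leq\sqrt2\,|\nabla_hu_l| .
\end{equation}

Let $K_N=\{(\xi,n)\neq0:|\xi|\leq N,\ |n|\leq N\}$. Let $H_N$ be the space of
fields in $H$ with spectrum in $K_N$, and $\Pi_N$ the projection onto
$H_N$. The operators $L_\lambda=\Pi_Nb_\lambda\partial_3$ are skew-symmetric
on $H_N$, and vanish for $|\lambda|>2N$. Our approximate system is the
finite dimensional equation
\begin{equation}\label{gal}
du=\Pi_N\big(\nu_h\Delta_hu+\nu_3\partial_3^2u-u\cdot\nabla u+f\big)dt
-\sum_\lambda L_\lambda u\circ dW^\lambda,\qquad u(0)=\Pi_N\uin .
\end{equation}
Its solution $u^{(N)}$ satisfies (\ref{EI}) with equality. It is therefore
global, and almost surely
\begin{equation}\label{en}
\sup_{[0,T]}\|u^{(N)}\|\leq M_T,\qquad
2\nu_h\int_0^T\|\nabla_hu^{(N)}\|^2dt\leq M_T^2 .
\end{equation}

\noindent\textit{Notations.} In all estimates, $u$ stands for $u^{(N)}$, and
$$
D=\|\nabla_hu\|^2,\qquad\mathcal{E}=\|u\|^2+D .
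$$
We write $\zeta+\lambda$ for $\zeta+(\lambda,0)$. Constants never depend on $N$
or $\nu_3$.

\begin{lem}\label{L2}
Let $Q$ be a Fourier multiplier with an even symbol $q(\zeta)\geq0$. Then
\begin{equation}\label{ito}
d\langle Qu,u\rangle=2\langle Qu,\nu_h\Delta_hu+\nu_3\partial_3^2u-u\cdot\nabla u+f\rangle\,dt
+\sum_{\zeta\in K_N}J(\zeta)\,dt+d\mathcal{M},
\end{equation}
where $\mathcal{M}$ is a square integrable martingale and
\begin{equation}\label{J}
J(\zeta)=n^2\sum_{\lambda:\,\zeta+\lambda\in K_N}\theta_\lambda^2
\big(q(\zeta+\lambda)-q(\zeta)\big)\,|\PP_{\zeta+\lambda}\hat u(\zeta)|^2 .
\end{equation}
If $q$ depends only on $n$, then $J=0$ and $\mathcal{M}=0$.
\end{lem}
\noindent\textbf{Proof.}
By It\^o's formula, the noise contributes the drift
$$
\sum_\lambda\big(\langle QL_\lambda u,L_\lambda u\rangle
-\langle L_\lambda Qu,L_\lambda u\rangle\big)
$$
and the martingale $d\mathcal{M}=-2\sum\langle Qu,L_\lambda u\rangle dW^\lambda$,
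whose integrands are bounded by (\ref{en}). By (\ref{cov}), we may replace
$b_\lambda$ by $\theta_\lambda e^{i\lambda\cdot x_h}$ in the drift. The operator
$L_\lambda$ then sends the coefficient $\hat u(\zeta)$ to the coefficient
$in\theta_\lambda\PP_{\zeta+\lambda}\hat u(\zeta)$ at the frequency
$\zeta+\lambda$, if the latter lies in $K_N$. This gives (\ref{J}). If $q$
depends only on $n$, then $Q$ commutes with $L_\lambda$, so
$\langle Qu,L_\lambda u\rangle=0$. \hfill$\square$\medskip

Since $\zeta\cdot\hat u(\zeta)=0$, the last factor in (\ref{J}) is
\begin{equation}\label{pol}
|\PP_{\zeta+\lambda}\hat u(\zeta)|^2=(1-\pi_\lambda)|\hat u(\zeta)|^2,\qquad
0\leq\pi_\lambda\leq\frac{|\lambda|^2}{|\zeta+\lambda|^2}.
\end{equation}

\section{The proof of an existence theorem}\label{S3}

Fix an even Lipschitz function $\chi$, with $0\leq\chi\leq1$, which equals
$1$ on $[1,2]$ and vanishes on $[0,\frac12]\cup[4,\infty)$. For a dyadic
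integer $k$, let $\chi_k$ be the multiplier with symbol $\chi(n/k)$. For
$\mu\geq1$, we set
$$
w=\chi_ku,\qquad v=(1-\mu^{-2}\Delta_h)^{-1}w,\qquad Qu=\chi_kv .
$$
The symbol of $Q$ is $q(\zeta)=\chi(n/k)^2g(\xi/\mu)$, with
$g(x)=(1+|x|^2)^{-1}$. We define $y\geq0$ by
\begin{equation}\label{y}
y^2=\langle Qu,u\rangle=\|v\|^2+\mu^{-2}\|\nabla_hv\|^2\leq\|w\|^2 .
\end{equation}
The proof of Theorem \ref{T1} rests on the next two propositions, whose
proofs are given at the end of this section.

\begin{prop}\label{P31}
Assume that $\mu_0\leq\mu\leq\min\{k/4,\,k^{1/(1+\alpha)}\}$. There is a
number $\gamma=\gamma(\theta,k,\mu)$ such that
$\gamma\geq\kappa k^2\mu^{-2\alpha}\geq\kappa\mu^2$ and
$$
\sum_{\zeta\in K_N}J(\zeta)\leq-\frac\gamma{16}\|w\|^2+C\gamma\mu^{-2}\|\nabla_hw\|^2 .
$$
\end{prop}

\begin{prop}\label{P32}
For $1\leq\mu\leq k$ and $0<\varepsilon<1$, we have
$$
|\langle Qu,u\cdot\nabla u\rangle|\leq C_\varepsilon\,k\,\mu^{\varepsilon-\frac12}\,y\,\mathcal{E}.
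$$
\end{prop}

\noindent\textbf{Conclusion of the proof of Theorem \ref{T1}.}

\noindent\textit{Step 1.} The vertical estimate. The viscous terms in
(\ref{ito}) are nonpositive. So Proposition \ref{P31} gives
\begin{equation}\label{key}
dy^2+\frac\gamma{16}\|w\|^2dt\leq C\gamma\mu^{-2}\|\nabla_hw\|^2dt
+2\langle Qu,f-u\cdot\nabla u\rangle\,dt+d\mathcal{M}.
\end{equation}
The bound in Proposition \ref{P32} is integrable in time only after
division by $y$. We therefore apply It\^o's formula to
$F=(y^2+\mu^{-2})^{1/2}$. This is a concave function of $y^2$, so the
quadratic variation has the good sign. By (\ref{y}),
$$
F\geq\max\{y,\mu^{-1}\},\qquad\|Qu\|\leq y,\qquad
\frac{\|w\|^2}F\geq\frac{\|w\|^2}{\|w\|+\mu^{-1}}\geq\|w\|-\mu^{-1}.
$$
Taking expectations, we obtain
$$
\frac\gamma{32}\,\E\int_0^T\big(\|w\|-\mu^{-1}\big)dt\leq F(0)+\int_0^T\|f\|\,dt
+C\big(\gamma\mu^{-1}+k\mu^{\varepsilon-\frac12}\big)\,\E\int_0^T\mathcal{E}\,dt .
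$$
With (\ref{en}) and the lower bounds on $\gamma$, this yields
$$
\E\int_0^T\|w\|\,dt\leq C(1+T)\big(\mu^{-1}+k^{-1}\mu^{2\alpha+\varepsilon-\frac12}\big).
$$
Let $0<\beta<s_\alpha$. Choose $\varepsilon$ such that
$\beta(2\alpha+\frac12+\varepsilon)\leq1$, and take $\mu=k^\beta$, which is
admissible for large $k$. The right hand side is then at most
$C(1+T)k^{-\beta}$. For the remaining values of $k$, the same bound follows
from (\ref{en}). Summing over $k$, we get, for $0\leq s<\beta$ and $K\geq1$,
\begin{equation}\label{tail}
\E\int_0^T\|\Lambda^s\mathbf{1}_{\{\Lambda\geq K\}}u^{(N)}\|\,dt\leq C(1+T)K^{s-\beta}.
\end{equation}

\noindent\textit{Step 2.} Compactness. By (\ref{en}), on $[0,T]$ each
Fourier coefficient of $u^{(N)}$ is an It\^o process whose drift is bounded
by $C_\zeta(1+\|f(t)\|)$ and whose diffusion coefficient is bounded by
$C_\zeta$. Its laws are thus tight in $C([0,T])$. Balls of $H$ are compact
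in $H^{-1}$, so the laws of $u^{(N)}$ are tight in $C([0,\infty);H^{-1})$. By
Skorokhod's theorem, after extracting a subsequence and changing the
probability space, we may assume that almost surely
$$
u^{(N)}\to u\ \textrm{ in }C([0,\infty);H^{-1}),\qquad
W^{\lambda,N}\to W^\lambda\ \textrm{ in }C([0,\infty))\ \textrm{ for all }\lambda .
$$
In Steps 2 and 3, $u$ denotes this limit. It inherits (\ref{en}) and
(\ref{tail}) by lower semicontinuity and Fatou's lemma. In particular, it
is weakly continuous in $H$ and satisfies (\ref{gain}). From (\ref{en}) and
(\ref{tail}) with $s=0$, we have
$$
\E\int_0^T\|(1-\Pi_K)u^{(N)}\|^2dt\leq C_T(K^{-2}+K^{-\beta}),
$$
and likewise for $u$. For fixed $K$, dominated convergence applies to
$\Pi_Ku^{(N)}$. Hence $\E\int_0^T\|u^{(N)}-u\|^2dt\to0$ for all $T$. After a
further extraction, $u^{(N)}\to u$ in $L^2_{loc}([0,\infty);L^2)$ almost
surely. For each such outcome, a subsequence converges in $L^2$ at almost
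every time $t_0$. The energy equality for $u^{(N)}$ then gives (\ref{EI}).

\noindent\textit{Step 3.} Identification of the limit. We use the argument
of \cite{BO}. Fix a trigonometric polynomial $\phi\in H$. Let $\mathcal{M}_\phi$
be the left hand side of (\ref{weak}) minus the first line of its right
hand side, and put $h_\lambda=\langle u,b_\lambda\partial_3\phi\rangle$. Consider
the processes
$$
\mathcal{M}_\phi,\quad
\mathcal{M}_\phi^2-\int_0^t\sum_\lambda h_\lambda^2\,dt',\quad
\mathcal{M}_\phi W^\lambda-\int_0^th_\lambda\,dt',\quad
W^\lambda,\quad W^\lambda W^{\lambda'}-\delta_{\lambda\lambda'}t .
$$
Form the same processes with $u^{(N)}$, $W^{\lambda,N}$ and
$\mathcal{A}_N=\frac12\sum L_\lambda^2$. For large $N$, they are martingales for
the filtration generated by $u^{(N)}$ and the $W^{\lambda,N}$, and their
moments are bounded uniformly in $N$. They converge almost surely, because
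of the strong convergence in Step 2, the convergence
$\mathcal{A}_N\phi\to\mathcal{A}\phi$, and the bound
$$
\sum_\lambda\langle a,b_\lambda\partial_3\phi\rangle^2\leq2\|\theta\|^2\|\partial_3\phi\|^2\|a\|^2 .
$$
So the limits are martingales for the filtration generated by $u$ and the
$W^\lambda$. Consequently the $W^\lambda$ are independent Brownian motions for
this filtration, and the martingale
$\mathcal{M}_\phi-\sum\int h_\lambda\,dW^\lambda$ has zero quadratic variation.
This is (\ref{weak}). \hfill$\square$\medskip

\noindent\textbf{Proof of Proposition \ref{P31}.}
Put $m_\lambda=\min\{1,|\lambda|^2/\mu^2\}$ and
$$
\gamma=k^2\sum_{|\lambda|\leq k/4}\theta_\lambda^2m_\lambda .
$$
Definition \ref{D1} and the assumptions on $\mu$ give
$\gamma\geq\kappa k^2\mu^{-2\alpha}\geq\kappa\mu^2$. In particular,
$\|\theta\|^2\leq C\gamma\mu^{-2}$. It suffices to prove that
\begin{equation}\label{Jb}
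J(\zeta)\leq\chi(n/k)^2\Big(-\frac\gamma{16}+C\gamma\frac{|\xi|^2}{\mu^2}\Big)|\hat u(\zeta)|^2
\end{equation}
for $\zeta\in K_N$ with $k/2\leq|n|\leq4k$, since $J$ vanishes otherwise.

Suppose first that $|\xi|>k/8$. As $0\leq g\leq1$, the sum (\ref{J}) is at
most $\chi(n/k)^2|\hat u(\zeta)|^2$ times
$$
n^2\|\theta\|^2\leq2^{10}\|\theta\|^2|\xi|^2\leq C\gamma\mu^{-2}|\xi|^2 .
$$
Since $|\xi|>\mu/2$, we get (\ref{Jb}) by enlarging $C$.

Suppose now that $|\xi|\leq k/8$. If $|\lambda|>k/4$, then
$|\xi+\lambda|\geq|\xi|$. Such terms of (\ref{J}) are nonpositive, and we
discard them. If $|\lambda|\leq k/4$, then $|\xi+\lambda|\leq|n|\leq N$, so
$\zeta+\lambda\in K_N$. Moreover, (\ref{pol}) and $\mu\leq k/4$ give
$\pi_\lambda\leq4|\lambda|^2/k^2\leq m_\lambda/4$. Pairing $\lambda$ with
$-\lambda$, we obtain
$$
J(\zeta)\leq\chi(n/k)^2n^2|\hat u(\zeta)|^2\sum_{|\lambda|\leq k/4}\theta_\lambda^2
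\Big(G\Big(\frac\xi\mu,\frac\lambda\mu\Big)+\frac{m_\lambda}4\Big),
$$
where $G(x,z)=\frac12\big(g(x+z)+g(x-z)\big)-g(x)$. We have
$$
G(0,z)=-\frac{|z|^2}{1+|z|^2}\leq-\frac12\min\{1,|z|^2\}.
$$
The derivatives of $g$ of orders two and four are bounded, so
$|\nabla_x^2G|\leq C\min\{1,|z|^2\}$. As $G$ is even in $x$, Taylor's formula
gives
$$
G(x,z)\leq\min\{1,|z|^2\}\Big(-\frac12+C|x|^2\Big).
$$
Since $k^2/4\leq n^2\leq16k^2$, this proves (\ref{Jb}).
\hfill$\square$\medskip

\noindent\textbf{Proof of Proposition \ref{P32}.}
Define $p$ and $p^*$ by $1-\frac2p=\frac2{p^*}=\varepsilon$, so that
$\frac1p+\frac1{p^*}=\frac12$. Put $V=(v,\mu^{-1}\nabla_hv)$. Then $\|V\|=y$,
and $V$ is the image of $u$ under a bounded multiplier. The fields $v$,
$w$ and $V$ only have vertical frequencies $|n|\leq4k$. So (\ref{sob}) gives
\begin{equation}\label{b1}
\|(u,w,V)\|_{\ell^2L^{p^*}}\leq C\mathcal{E}^{\frac12},\qquad
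\|V\|_{\ell^1L^2}\leq Ck^{\frac12}y,
\end{equation}
\begin{equation}\label{b2}
\|v\|_{\ell^2L^p}\leq C\mu^\varepsilon y,\qquad
\|v\|_{\ell^1L^p}\leq Ck^{\frac12}\mu^\varepsilon y .
\end{equation}
Split $u^3=a^<+a^>$, where $a^<$ collects the horizontal frequencies
$|\xi|\leq\mu$. By (\ref{div}) and the Cauchy-Schwarz inequality,
\begin{align*}
\|a^>\|_{\ell^1L^2}&\leq C\sum_l\min\{\mu^{-1},|l|^{-1}\}\|\nabla_hu_l\|_{L^2}
\leq C\mu^{-\frac12}D^{\frac12},\\
\|\nabla_ha^<\|_{\ell^1L^2}&\leq C\sum_l\min\{1,\mu|l|^{-1}\}\|\nabla_hu_l\|_{L^2}
\leq C\mu^{\frac12}D^{\frac12}.
\end{align*}
Using (\ref{sob}) and (\ref{div}) once more, we get
\begin{equation}\label{b3}
\|\nabla_ha^<\|_{\ell^1L^p}\leq C\mu^{\frac12+\varepsilon}D^{\frac12},\qquad
\|\partial_3a^<\|_{\ell^2L^p}\leq C\mu^\varepsilon D^{\frac12}.
\end{equation}

We write $\langle Qu,u\cdot\nabla u\rangle=I_1+I_2+I_3+I_4$, with
\begin{align*}
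I_1&=\langle\chi_kv,u^h\cdot\nabla_hu\rangle,&
I_2&=\langle v,[\chi_k,u^3]\partial_3u\rangle,\\
I_3&=\langle v,a^>\partial_3w\rangle,&
I_4&=\langle v,a^<\partial_3w\rangle .
\end{align*}
The commutator term is
$$
I_2=\sum_{n=l+m}im\big(\chi(n/k)-\chi(m/k)\big)\int_{\T^2}u^3_l\,u_m\cdot\overline{v_n}\,dx_h .
$$
For $|n|\leq4k$, we have $|m|\,|\chi(n/k)-\chi(m/k)|\leq C|l|$. Indeed, $\chi$
is Lipschitz, which settles the case $|m|\leq8k$, and otherwise
$|m|\leq2|l|$. Hence (\ref{div}), (\ref{tri}), (\ref{b1}) and (\ref{b2}) give
$$
|I_1|+|I_2|\leq C\|\nabla_hu\|\,\|u\|_{\ell^2L^{p^*}}\|v\|_{\ell^1L^p}
\leq Ck^{\frac12}\mu^\varepsilon y\,\mathcal{E}.
$$
Next,
$$
|I_3|\leq Ck\|a^>\|_{\ell^1L^2}\|w\|_{\ell^2L^{p^*}}\|v\|_{\ell^2L^p}
\leq Ck\mu^{\varepsilon-\frac12}y\,\mathcal{E}.
$$
In $I_4$, we substitute $w=v-\mu^{-2}\Delta_hv$ and integrate by parts:
$$
I_4=-\frac12\int_{\T^3}\partial_3a^<\,|V|^2dx
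+\mu^{-2}\int_{\T^3}v\cdot(\nabla_ha^<\cdot\nabla_h)\partial_3v\,dx .
$$
Since $\|\nabla_h\partial_3v\|\leq4k\mu y$, we deduce from (\ref{b1}) and
(\ref{b3}) that
\begin{align*}
|I_4|&\leq\|\partial_3a^<\|_{\ell^2L^p}\|V\|_{\ell^2L^{p^*}}\|V\|_{\ell^1L^2}
+Ck\mu^{-1}y\,\|\nabla_ha^<\|_{\ell^1L^p}\|v\|_{\ell^2L^{p^*}}\\
&\leq C\big(k^{\frac12}\mu^\varepsilon+k\mu^{\varepsilon-\frac12}\big)y\,\mathcal{E}.
\end{align*}
As $k^{\frac12}\leq k\mu^{-\frac12}$, the proposition follows.
\hfill$\square$\medskip

\section{The proof of the structure theorem}\label{S4}

From now on, $f=0$ and $\alpha<\frac34$. We fix $s\in(\frac12,s_\alpha)$, and
note that $s<1$. Constants may depend on $\|\uin\|$. For the solution
$u=u^{(N)}$ of (\ref{gal}), we set
$$
X_\sigma=\|\Lambda^\sigma u\|,\qquad Z_\sigma=\|\Lambda^\sigma\nabla_hu\|,\qquad
B=(1+X_s^2)(1+X_s^2+D+Z_s^2).
$$
Both $X_\sigma$ and $Z_\sigma$ are nondecreasing in $\sigma>0$. We shall use three
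propositions. The first one holds path by path.

\begin{prop}\label{P41}
Let $r=\frac{2s}{2s-1}$ and $\sigma\geq s$. Almost surely,
\begin{align}
\frac d{dt}X_s^2+\nu_hZ_s^2&\leq CD\,(X_s^2+X_s^{2r}),\label{Xs}\\
\frac d{dt}X_\sigma^2+\nu_hZ_\sigma^2&\leq C_\sigma B\,X_\sigma^2 .\label{Xsig}
\end{align}
\end{prop}

\begin{prop}\label{P42}
Let $\sigma\geq s$, $0\leq t_0<t_1$ and $K\geq1$. Define the stopping time
$$
\tau=t_1\wedge\inf\Big\{t\geq t_0:\ X_\sigma^2(t)+\int_{t_0}^tZ_\sigma^2\,dt'\geq K\Big\}.
$$
Then $\E\int_{t_0}^\tau X_{\sigma+1/4}^2\,dt$ is bounded uniformly in $N$.
\end{prop}

\begin{prop}\label{P43}
There is $N_0$ such that
$$
\lim_{T\to\infty}\ \sup_{N\geq N_0}\ \frac1T\,\E\int_0^TX_s\,dt=0 .
$$
\end{prop}

\noindent\textbf{Conclusion of the proof of Theorem \ref{T2}.}
We work with the almost surely convergent sequence of Section \ref{S3}. The
three propositions, with (\ref{Xs}) and (\ref{Xsig}) in integrated form,
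concern only the law of $u^{(N)}$. So they remain valid on the new
probability space.

\noindent\textit{Step 1.} Choice of a subsequence. By Proposition
\ref{P43}, there are times $T_j\to\infty$ such that
$\E\int_0^{T_j}X_s\,dt\leq4^{-j}T_j$ for all $N\geq N_0$. Consider the
nonnegative random variables
$$
\Phi=\sum_{j\geq1}\frac{2^j}{T_j}\int_0^{T_j}X_s\,dt
\qquad\textrm{and}\qquad\int_{t_0}^\tau X_{\sigma+1/4}^2\,dt ,
$$
where $\sigma\in\{s,s+\frac14,s+\frac12,\dots\}$, $t_0<t_1$ are rational and
$K$ is an integer. There are countably many of them, and the expectation of
each is bounded uniformly in $N$. Apply Fatou's lemma to their sum with
sufficiently small positive weights. We find that, for almost every
outcome, there is a subsequence along which each of them is bounded. Fix
such an outcome and this subsequence. By (\ref{en}), we may also assume
that the measures $D\,dt$ converge vaguely to a finite measure
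$\mathfrak{m}$ on $[0,\infty)$.

We call an open interval $I$ \textit{good} if $\sup_IX_s$ is bounded along
some further subsequence. Let $\mathcal{R}$ be the union of all good
intervals.

\noindent\textit{Step 2.} The set $\mathcal{R}$ has full measure. Since $\Phi$
is bounded, Fatou's lemma shows that almost every $t_0>0$ satisfies
$$
\liminf_NX_s(t_0)<\infty\qquad\textrm{and}\qquad\mathfrak{m}(\{t_0\})=0 .
$$
Fix such a $t_0$, and pass to a subsequence along which $X_s(t_0)$ is
bounded. By (\ref{Xs}), the function $z=1+X_s^2$ satisfies $z'\leq CDz^r$.
Therefore
$$
z(t)^{1-r}\geq z(t_0)^{1-r}-C\int_{t_0}^tD\,dt'\qquad\textrm{for }t\geq t_0 .
$$
Now $\limsup_N\int_{t_0}^{t_0+\delta}D\,dt\leq\mathfrak{m}([t_0,t_0+\delta])$,
which tends to $0$ with $\delta$. So $(t_0,t_0+\delta)$ is good for small
$\delta$. Thus $t_0$ either lies in $\mathcal{R}$ or is the left endpoint of
one of its countably many components.

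\noindent\textit{Step 3.} The set $\mathcal{R}$ contains a half-line. As long
as $X_s\leq1$, we have $\frac d{dt}X_s^2\leq CDX_s^2$. Also
$2\nu_h\int_0^\infty D\,dt\leq\|\uin\|^2$. By Gronwall's inequality, there is
$\delta_0>0$ such that, if $X_s\leq\delta_0$ at some time, then $X_s\leq1$ at
all later times. Choose $j$ with $2^{-j}\sup_N\Phi<\delta_0$. For each $N$,
there is then a time in $[0,T_j]$ at which $X_s\leq\delta_0$. Hence
$(T_j,\infty)$ is good.

\noindent\textit{Step 4.} Smoothness on $\mathcal{R}$. Let $I$ be good, and
pass to the corresponding subsequence. We claim that, for every
$\sigma\in\{s,s+\frac14,\dots\}$ and every compact interval $I'\subset I$,
\begin{equation}\label{ind}
\sup_N\Big(\sup_{I'}X_\sigma^2+\int_{I'}Z_\sigma^2\,dt\Big)<\infty .
\end{equation}
For $\sigma=s$, this follows from (\ref{Xs}) and (\ref{en}). In particular,
$\int_{I'}B\,dt$ is bounded for every such $I'$.

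Assume (\ref{ind}) for some $\sigma$. Given $I'$, take rational times
$t_0<t_1$ in $I$ to the left of $I'$. If $K$ is large, then $\tau=t_1$ for
all $N$. By Step 1, $\int_{t_0}^{t_1}X_{\sigma+1/4}^2dt$ is bounded. So there are
times $t^{(N)}\in[t_0,t_1]$ at which $X_{\sigma+1/4}$ is bounded. Starting from
$t^{(N)}$, (\ref{Xsig}) and Gronwall's inequality give (\ref{ind}) for
$\sigma+\frac14$. This proves the claim.

The norms in (\ref{ind}) are lower semicontinuous for the convergence in
$C(I';H^{-1})$, so they are finite for the limit $u$. Every compact subset
of $\mathcal{R}$ is covered by finitely many such intervals $I'$. This
completes the proof of Theorem \ref{T2}. \hfill$\square$\medskip

\section{Proof of Proposition \ref{P41}}\label{S5}

We apply Lemma \ref{L2} with $q=|n|^{2\sigma}$. The noise drops out, and
$$
\frac12\frac d{dt}X_\sigma^2+\nu_hZ_\sigma^2\leq|\mathcal{T}_\sigma|,\qquad
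\mathcal{T}_\sigma=\langle u\cdot\nabla u,\Lambda^{2\sigma}u\rangle .
$$
Subtracting $\langle u\cdot\nabla\Lambda^\sigma u,\Lambda^\sigma u\rangle=0$ and
using (\ref{div}), we find
\begin{equation}\label{Tsig}
\mathcal{T}_\sigma=\sum_{n=l+m,\ l\neq0}|n|^\sigma\big(|n|^\sigma-|m|^\sigma\big)
\int_{\T^2}\Big(u^h_l\cdot\nabla_hu_m-\frac ml(\mathrm{div}_hu^h_l)\,u_m\Big)
\cdot\overline{u_n}\,dx_h .
\end{equation}

Let first $\sigma=s<1$. Then
$$
\big||n|^s-|m|^s\big|\leq|l|^s,\qquad
\frac{|m|}{|l|}\,\big||n|^s-|m|^s\big|\leq|m|^s .
$$
In both terms of (\ref{Tsig}), the weights thus fall on the two
undifferentiated factors, while the differentiated factor has zero mean on
$\T^2$. By (\ref{mean}) and Young's convolution inequality,
$$
|\mathcal{T}_s|\leq C\|\nabla_hu\|_{\ell^1L^2}X_sZ_s .
$$
Put $\vartheta=\frac1{2s}<1$. Splitting the sum over $m\neq0$ at a level and
optimizing this level, we get
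$$
\|\nabla_hu\|_{\ell^1L^2}\leq D^{\frac12}+CD^{\frac{1-\vartheta}2}Z_s^\vartheta .
$$
Since $r=\frac1{1-\vartheta}$, Young's inequality now gives (\ref{Xs}).

For general $\sigma\geq s$, the two quantities $\big||n|^\sigma-|m|^\sigma\big|$
and $\frac{|m|}{|l|}\big||n|^\sigma-|m|^\sigma\big|$ are bounded by
$C(|l|^\sigma+|m|^\sigma)$. For $\sigma>1$, this follows from the mean value
theorem. Put $Y_\sigma=\|\Lambda^\sigma u\|_{\ell^2L^4}$. From (\ref{Tsig}) and
(\ref{tri}), we obtain
$$
|\mathcal{T}_\sigma|\leq C\|\nabla_hu\|_{\ell^1L^2}Y_\sigma^2
+C\|u\|_{\ell^1L^4}Z_\sigma Y_\sigma .
$$
By (\ref{sob}), (\ref{en}) and $s>\frac12$, we have
\begin{equation}\label{aux}
Y_\sigma^2\leq CX_\sigma(X_\sigma+Z_\sigma),\qquad
\|\nabla_hu\|_{\ell^1L^2}^2+\|u\|_{\ell^1L^4}^4\leq CB .
\end{equation}
Hence $|\mathcal{T}_\sigma|\leq\frac{\nu_h}2Z_\sigma^2+CBX_\sigma^2$, which is
(\ref{Xsig}). \hfill$\square$

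\section{Proof of Propositions \ref{P42} and \ref{P43}}\label{S6}

\noindent\textbf{Proof of Proposition \ref{P42}.}
We use (\ref{key}) with $\mu=k^{1/4}$, which is admissible for $k\geq k_0$,
where $k_0$ is large. As $\alpha\leq1$, we have
$\mu^2/\gamma\leq(\kappa k)^{-1}$. Since $\|\nabla v\|\leq Ck\|w\|$,
$$
|\langle Qu,u\cdot\nabla u\rangle|=|\langle\nabla v,\chi_k(u\otimes u)\rangle|
\leq Ck\|\chi_ku\|\,\|\chi_k(u\otimes u)\| .
$$
Multiply (\ref{key}) by $k^{2\sigma}\mu^2/\gamma$, integrate over $[t_0,\tau]$,
take expectations and sum over $k\geq k_0$. On the event $\{\tau>t_0\}$, we
have $X_\sigma^2\leq K$ on $[t_0,\tau]$ and $\int_{t_0}^\tau Z_\sigma^2\,dt\leq K$.
Thus
$$
\E\int_{t_0}^\tau\sum_{k\geq k_0}k^{2\sigma+\frac12}\|\chi_ku\|^2dt
\leq CK+C\,\E\int_{t_0}^\tau X_\sigma\|\Lambda^\sigma(u\otimes u)\|\,dt .
$$
By Young's convolution inequality and (\ref{aux}), on $[t_0,\tau)$ we have
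$$
\|\Lambda^\sigma(u\otimes u)\|\leq C\|u\|_{\ell^1L^4}Y_\sigma
\leq C_K(1+D+Z_\sigma^2).
$$
So the right hand side above is bounded uniformly in $N$. The vertical
frequencies below $k_0$ are controlled by (\ref{en}).
\hfill$\square$\medskip

\noindent\textbf{Proof of Proposition \ref{P43}.}
Choose $\lambda_0$ with $\theta_{\lambda_0}\neq0$, and let $N\geq N_0\geq|\lambda_0|$.
Fix $n$ with $1\leq|n|\leq N$. We apply Lemma \ref{L2}, taking for $q$ the
indicator function of the pair of frequencies $(0,\pm n)$. By (\ref{pol}),
$$
J(0,\pm n)\leq-\frac{n^4\theta_{\lambda_0}^2}{n^2+|\lambda_0|^2}\,|\hat u(0,n)|^2 .
$$
The frequencies with $\xi\neq0$ contribute at most $n^2\|\theta\|^2D$ to
$\sum J(\zeta)$, and the others contribute nothing. The field $Qu$ depends only on
$x_3$. Moreover, $u^3$ has zero horizontal averages, since $u$ is divergence
free with zero mean. Hence
$$
|\langle Qu,u\cdot\nabla u\rangle|=|\langle\partial_3Qu,u^3u\rangle|
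\leq C_n\|u^3\|\,\|u\|^2\leq C_nD^{\frac12}.
$$
Taking expectations in (\ref{ito}) and using (\ref{en}), we obtain
$$
\E\int_0^T\|u_n\|_{L^2}^2\,dt\leq\E\int_0^T\big(|\hat u(0,n)|^2+D\big)dt
\leq C_n\big(1+T^{\frac12}\big).
$$
We use this bound for $|n|<K$, and (\ref{tail}) with $s<\beta<s_\alpha$ for
$|n|\geq K$. As $f=0$, the constant in (\ref{tail}) does not depend on $T$.
For $T\geq1$, we get
$$
\frac1T\,\E\int_0^TX_s\,dt\leq C_KT^{-\frac14}+CK^{s-\beta}.
$$
It remains to let $T\to\infty$, and then $K\to\infty$. \hfill$\square$

\end{document}
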